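\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Sph}{{\mathbb S^{n-1}}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HV}{\mathrm{HV}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Sharp bounds for the Cantor part in non-local approximations of the total variation
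\footnote{{\it Keywords\,}: Function of bounded variation, non-local functional, Cantor part, optimal constant}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For positive exponents $\gamma$, Lahti proved a sharp lower bound for the liminf of the
Brezis--Seeger--Van Schaftingen--Yung functionals of a BV function.
We prove the sharp lower bound for every $\gamma\neq0$ and in every dimension $n$.
For $\gamma<-1$ the coefficient of the Cantor part is the value of a one-dimensional variational problem,
which we solve explicitly when $n=1$, and when $n\ge3$ and $\gamma\le-2$.
For $\gamma>0$ we also prove the sharp upper bound for the limsup, with explicit coefficients when $n\ge 3$.
\end{abstract}

\section{Introduction}

Brezis--Seeger--Van Schaftingen--Yung \cite{BSVY2,BSVY} showed that Sobolev and BV (bounded variation)
functions can be recognized from the size of the superlevel sets of their difference quotients.
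Let $n\in\N$ and $\gamma\in\R\setminus\{0\}$, and put
\[
\nu_\gamma(A):=\iint_A|x-y|^{\gamma-n}\,dy\,dx,\qquad
C_n:=\int_{\Sph}|\sigma_1|\,d\sigma,
\]
where $A\subset\R^n\times\R^n$ and $d\sigma$ stands for $d\mathcal H^{n-1}(\sigma)$.
Given a measurable function $f$ on an open set $\Om\subset\R^n$ and $\lambda>0$, their functional is
\[
F_{\gamma,\lambda}(f,\Om):=\lambda\nu_\gamma(E_{\gamma,\lambda}(f,\Om)),\qquad
E_{\gamma,\lambda}(f,\Om):=\{(x,y)\in\Om^2\colon|f(x)-f(y)|>\lambda|x-y|^{1+\gamma}\}.
\]
The gradient is recovered as $\lambda\to\lambda_\gamma$, where $\lambda_\gamma:=\infty$ for $\gamma>0$
and $\lambda_\gamma:=0$ for $\gamma<0$.

For $\gamma>0$, Picenni \cite{Pic} bounded the liminf from below in terms of the absolutely continuous,
Cantor, and jump parts of $Df$, and computed the limit when $D^cf=0$.
Lahti \cite{Lah} then found the best coefficient for the Cantor part:
\begin{equation}\label{eq:Lahti}
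\liminf_{\lambda\to\infty}F_{\gamma,\lambda}(f,\Om)\ge\frac{C_n}{\gamma}|D^af|(\Om)
+\frac{C_n}{\gamma+1}|D^cf|(\Om)+\frac{C_n}{\gamma+1}|D^jf|(\Om).
\end{equation}
For $\gamma<0$, the lower bounds for general BV functions in the literature come from $\Gamma$-convergence,
and they do not distinguish between the three parts.
The $\Gamma$-limit is zero for $-1<\gamma<0$, see Nguyen \cite{Ngu}, and it is $C_n\log2\,|Df|$ for $\gamma=-1$,
by Antonucci--Gobbino--Migliorini--Picenni \cite{AGMP}.
For $\gamma<-1$, Picenni \cite{Pic2} recently obtained the lower bound $C_n2^\gamma\log2\,|Df|(\Om)$.
See also Dai--Yang--Yuan--Zhao \cite{DYYZ}, and Lin--Yang--Yang--Yuan--Zhang \cite{LYYYZ},
who prove $\Gamma$-convergence with an implicit constant.

We extend \eqref{eq:Lahti} to all $\gamma\ne0$, keeping every coefficient sharp.
The difficulty lies in the Cantor part. For a finite signed measure $\mu$ on $\R$, write
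$g(t):=\mu((-\infty,t])$ and
\begin{equation}\label{eq:G}
G_\lambda(\mu):=\lambda\int_\R\int_{\R^n}\one_{\{|g(t+h_1)-g(t)|>\lambda|h|^{1+\gamma}\}}|h|^{\gamma-n}\,dh\,dt.
\end{equation}
This is the energy of $x\mapsto g(x_1)$ per unit cross-section. For $\gamma\notin[-1,0]$, let
\[
c_{n,\gamma}:=\inf_\mu G_1(\mu),\qquad K_{n,\gamma}:=\sup_\mu G_1(\mu),\qquad j_{n,\gamma}:=\frac{C_n}{|\gamma+1|},
\]
where $\mu$ ranges over the probability measures with finite support.
Let also $c_{n,-1}:=C_n\log2$ and $j_{n,-1}:=\infty$ (with $\infty\cdot0=0$), and
$c_{n,\gamma}:=j_{n,\gamma}:=0$ for $-1<\gamma<0$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $\gamma\neq0$. For every open $\Om\subset\R^n$ and every $f\in L^1_\loc(\Om)$ with $\Var(f,\Om)<\infty$,
\begin{equation}\label{eq:main}
\liminf_{\lambda\to\lambda_\gamma}F_{\gamma,\lambda}(f,\Om)\ge
\frac{C_n}{|\gamma|}|D^af|(\Om)+c_{n,\gamma}|D^cf|(\Om)+j_{n,\gamma}|D^jf|(\Om).
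\end{equation}
For each $n$ and $\gamma$, none of the coefficients can be increased. For $\gamma<-1$ we have
\begin{equation}\label{eq:values}
C_n\frac{2^{1+1/\gamma}-1}{|\gamma+1|}\le c_{n,\gamma}\le\frac{C_n}{|\gamma|},
\end{equation}
with equality on the left if $n=1$, and equality on the right if $n\ge3$ and $\gamma\le-2$.
The inequality on the right is strict if $n\le2$, and also if $n=3$ and $-2<\gamma<-1$.
\end{theorem}

For $\gamma>0$ we have $c_{n,\gamma}=C_n/(\gamma+1)$, and \eqref{eq:main} is \eqref{eq:Lahti}.
For $-1\le\gamma<0$ the inequality is obtained by localizing known results.
Two new phenomena appear for $\gamma<-1$. A Cantor function can cost strictly less, per unit of variation,
than both a smooth function and a jump. Moreover, $c_{n,\gamma}/C_n$ depends on $n$,
so the usual slicing argument does not give the sharp constant.

Picenni \cite{Pic} pointed out the difficulty of finding good upper estimates when $D^cf\ne0$.
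Our method gives the sharp counterpart of \eqref{eq:Lahti}.

\begin{theorem}\label{thm:upper}
Let $\gamma>0$. For every convex open $\Om\subset\R^n$ and every $f\in L^1_\loc(\Om)$ with $\Var(f,\Om)<\infty$,
\begin{equation}\label{eq:upper}
\limsup_{\lambda\to\infty}F_{\gamma,\lambda}(f,\Om)\le
\frac{C_n}{\gamma}|D^af|(\Om)+K_{n,\gamma}|D^cf|(\Om)+\frac{C_n}{\gamma+1}|D^jf|(\Om),
\end{equation}
and none of the coefficients can be decreased. If $n\ge3$, then $K_{n,\gamma}=C_n/\gamma$.
If $n=1$, or if $n=2$ and $\gamma>3$, then $C_n/\gamma<K_{n,\gamma}<\infty$.
\end{theorem}

We start from the cancellation between the steps of a staircase that was discovered in \cite{Lah},
and turn it into an exact formula for $G_1$. For $n=1$ we then study a hypothetical counterexample with the
least number of atoms, a device that is also used by Melas \cite{Mel} for the maximal operator,
and show that its Euler--Lagrange equations imply the desired bound.
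For $n\ge3$ we bound the integrand in the exact formula by a divergence.
To reach general $f$, we slice only in the local direction of $Df$.

\section{Preliminaries}

We use the notation of Ambrosio--Fusco--Pallara \cite{AFP}. In particular, $\Var(f,\Om)<\infty$ means that the
distributional gradient is a finite measure, and this measure is decomposed as $Df=D^af+D^cf+D^jf$.
The total variation norm of a measure is denoted by $\|\mu\|$, and $C$ denotes constants depending only on $n$ and $\gamma$.
We abbreviate $F_\lambda:=F_{\gamma,\lambda}$ and $E_\lambda:=E_{\gamma,\lambda}$.
All limits in $\lambda$ are taken as $\lambda\to\lambda_\gamma$, that is, as $\lambda^\gamma\to\infty$.

We need three known results. If $\gamma\notin[-1,0]$ and $I\subset\R$ is an open interval, then
\begin{equation}\label{eq:weak}
F_\lambda(g,I)\le C\Var(g,I)\quad\text{for all }\lambda>0,
\end{equation}
by \cite[Theorem 1.4]{BSVY} applied to the extension of $g$ by constants. By \cite[Theorem 1.1]{BSVY},
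\begin{equation}\label{eq:Sobolev}
\lim_\lambda F_\lambda(f,\R^n)=\frac{C_n}{|\gamma|}\int_{\R^n}|\nabla f|\,dx
\end{equation}
if $\gamma\notin[-1,0]$ and $\nabla f\in L^1$, and also if $\gamma\in[-1,0)$ and $f\in C^1_c(\R^n)$.
By \cite[Theorem 1.1]{AGMP},
\begin{equation}\label{eq:AGMP}
\liminf_{\lambda\to0}F_{-1,\lambda}(u,\R)\ge2\log2\,|Du|(\R)\quad\text{for compactly supported }u\in\BV(\R).
\end{equation}

For $\sigma\in\Sph$ and $\xi\in\sigma^\perp$, let $f_{\sigma,\xi}(t):=f(\xi+t\sigma)$ on
$\Om_{\sigma,\xi}:=\{t\colon\xi+t\sigma\in\Om\}$. Polar coordinates give
\begin{equation}\label{eq:slice nu}
\nu_\gamma(A)=\frac12\int_\Sph\int_{\sigma^\perp}\nu_\gamma(\{(s,t)\in\R^2\colon(\xi+s\sigma,\xi+t\sigma)\in A\})\,d\xi\,d\sigma,
\end{equation}
with the one-dimensional $\nu_\gamma$ on the right. By \cite[Theorems 3.107 and 3.108]{AFP},
\begin{equation}\label{eq:slice D}
|D^\#f\cdot\sigma|(\Om)=\int_{\sigma^\perp}|D^\#f_{\sigma,\xi}|(\Om_{\sigma,\xi})\,d\xi,\qquad\#\in\{a,c,j\}.
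\end{equation}

Polar coordinates in \eqref{eq:G} give
\begin{equation}\label{eq:average}
G_\lambda(\mu)=\frac12\int_\Sph|\sigma_1|\,F_{\lambda|\sigma_1|^{-1-\gamma}}(g,\R)\,d\sigma.
\end{equation}
If $\widetilde\mu$ is the derivative of $\tau g(\cdot/\ell)$, where $\tau,\ell>0$, then
\begin{equation}\label{eq:scaling}
G_\lambda(\widetilde\mu)=\tau\,G_{\lambda\ell^{1+\gamma}/\tau}(\mu).
\end{equation}
For an open interval $I$ and an open neighborhood $V$ of $0\in\R^n$, we define $G_\lambda(\mu;I,V)$ by restricting
the integral \eqref{eq:G} to $t,t+h_1\in I$ and $h\in V$.

For the rest of this section let $\gamma\notin[-1,0]$. Then $G_\lambda(\mu)\le C\|\mu\|$ by \eqref{eq:weak} and
\eqref{eq:average}. If $\mu$ is supported in an interval of length $L$ and $\delta>0$, then the contribution of
$\{|h|\ge\delta\}$ to \eqref{eq:G} tends to zero. Indeed, for $\gamma>0$ it vanishes once
$\lambda\delta^{1+\gamma}\ge\|\mu\|$, and for $\gamma<-1$ it is at most
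$\lambda\int_{|h|\ge\delta}(L+|h|)|h|^{\gamma-n}\,dh$.
Consequently, if $\mu_1,\dots,\mu_N$ have disjoint compact supports in $I$, then
\begin{equation}\label{eq:additive}
G_\lambda(\mu_1+\dots+\mu_N;I,V)=G_\lambda(\mu_1)+\dots+G_\lambda(\mu_N)+o(1).
\end{equation}
Here the $\mu_i$ may depend on $\lambda$, as long as their norms stay bounded and their supports stay in fixed
disjoint compact subsets of $I$. Finally, we set
\[
\beta:=-1-\gamma,\qquad b:=\frac1\beta,\qquad q:=1+b,\qquad\theta:=\frac1q=1+\frac1\gamma .
\]
Then $|b|/q=1/|\gamma|$. For $\gamma>0$ we have $-1<b<0$. For $\gamma<-1$ we have $b>0$ and $0<\theta<1$,
and $b\le1$ exactly when $\gamma\le-2$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:upper}}

We first treat increasing functions, and begin with a continuity property.

\begin{lemma}\label{lem:cont}
Let $\gamma\notin[-1,0]$ and $\lambda>0$. Then $G_\lambda$ is continuous under weak convergence of positive measures
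supported in a fixed compact interval. For every such measure,
\[
c_{n,\gamma}\|\mu\|\le G_\lambda(\mu)\le K_{n,\gamma}\|\mu\|.
\]
\end{lemma}
\begin{proof}
The function $\varphi(r):=\lambda r^{1+\gamma}$ is strictly convex. The set
$\{x<y\colon g(y)-g(x)=\varphi(y-x)\}$ is Lebesgue null. Otherwise, near a density point it would contain four points
$(x_i,y_l)$ with $x_1<x_2<y_1<y_2$, and then
\[
\varphi(y_2-x_1)+\varphi(y_1-x_2)=\varphi(y_1-x_1)+\varphi(y_2-x_2),
\]
against strict convexity. If $\mu_i\to\mu$ weakly, then $g_i\to g$ a.e., and so the characteristic functions of
$E_\lambda(g_i,\R)$ converge a.e.\ to that of $E_\lambda(g,\R)$. For pairs in these sets, the segment from $x$ to $y$
meets the fixed interval, and $|x-y|^{1+\gamma}\le\sup_i\|\mu_i\|/\lambda$. These two conditions define a set of finite
$\nu_\gamma$-measure. Thus $F_\lambda(g_i,\R)\to F_\lambda(g,\R)$ for every $\lambda$, and
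$G_\lambda(\mu_i)\to G_\lambda(\mu)$ by \eqref{eq:average}, \eqref{eq:weak} and dominated convergence.
The inequalities hold for finitely supported measures by \eqref{eq:scaling}, and hence in general.
\end{proof}

Let $\mu$ be a positive measure of mass $M$, consisting of atoms at $x_1<\dots<x_N$.
Put $x_0:=-\infty$ and $x_{N+1}:=\infty$. We call $U_i:=(x_i,x_{i+1})$ the \emph{gaps}, and we call the values
$0=s_0<\dots<s_N=M$ of $g$ on the gaps the \emph{levels}. The inverse of $g$ is the function $X$ that equals $x_i$ on
$(s_{i-1},s_i]$. For any increasing $X$ on $(0,M)$, define
\[
z=z(s,t):=(t-s)^b(X(t)-X(s)),\qquad J(X):=\iint_{0<s<t<M}z\,k(z)\,\frac{ds\,dt}{t-s},
\]
where $k(z):=\mathcal H^{n-1}(\{\sigma\in\Sph\colon|\sigma_1|>z\})$. Note that $\int_0^\infty k(z)\,dz=C_n$.

\begin{lemma}\label{lem:identity}
Let $\gamma\notin[-1,0]$, and let $\mu$ and its inverse $X$ be as above. Then
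\[
G_1(\mu)=|b|\,\big(C_nM-bJ(X)\big).
\]
\end{lemma}
\begin{proof}
For $m,r\ge0$, let
\[
\Phi(m,r):=\nu_\gamma(\{x<0,\ y>r\colon m>(y-x)^{1+\gamma}\})
=\int_r^\infty(\rho-r)\rho^{\gamma-1}\one_{\{m>\rho^{1+\gamma}\}}\,d\rho,
\]
and let $\Phi(m,\infty):=0$. The threshold in the integral is at $\rho=m^{-b}$. We get $\Phi(m,0)=|b|m$, and for $r>0$,
\[
\Phi(0,r)=0,\qquad\partial_m\Phi=|b|(1-rm^b)_+,\qquad\partial_m^2\Phi=-b|b|\,rm^{b-1}\one_{\{rm^b<1\}},
\]
where $\partial_m\Phi$ is absolutely continuous up to $m=0$.
For $i<l$ and $m=s_l-s_i$, the $\nu_\gamma$-measure of $E_1(g,\R)\cap(U_i\times U_l)$ is
\[
\Phi(m,x_l-x_{i+1})-\Phi(m,x_l-x_i)-\Phi(m,x_{l+1}-x_{i+1})+\Phi(m,x_{l+1}-x_i).
\]
We sum over $i<l$, and collect the terms according to the pair of atoms in the second argument.
Pairs of equal atoms give $|b|M$ in total. A pair $x_i<x_l$ at distance $r$ gives
\begin{align*}
&\Phi(s_l-s_{i-1},r)-\Phi(s_l-s_i,r)-\Phi(s_{l-1}-s_{i-1},r)+\Phi(s_{l-1}-s_i,r)\\
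&\qquad=\int_{s_{i-1}}^{s_i}\int_{s_{l-1}}^{s_l}\partial_m^2\Phi(t-s,r)\,dt\,ds.
\end{align*}
Therefore
\begin{equation}\label{eq:W}
W(\mu):=\frac12F_1(g,\R)=|b|M-b|b|\iint_{0<s<t<M}z\one_{\{z<1\}}\frac{ds\,dt}{t-s}.
\end{equation}
Since $F_\lambda(g,\R)=\lambda F_1(g/\lambda,\R)$, the same formula holds for $F_\lambda$ with $\lambda^{-b}z$ in place of $z$.
For $\lambda=|\sigma_1|^{-1-\gamma}$ this is $z/|\sigma_1|$, and the claim follows from \eqref{eq:average}.
\end{proof}

For $\gamma>0$ we have $b<0$, so that $G_1(\mu)\ge C_nM/(\gamma+1)$, with equality for a single atom.
This recovers the key estimate of \cite{Lah}, and shows that $c_{n,\gamma}=C_n/(\gamma+1)$.
The constants that we are after require instead the supremum of $J$. We first find it on the line.

\begin{theorem}\label{thm:line}
Let $\gamma<-1$. Every finitely supported positive measure $\mu$ on $\R$ satisfies
\[
W(\mu)\ge b(2^\theta-1)\|\mu\|,
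\]
and the constant is the best possible.
\end{theorem}
\begin{proof}
\textbf{Step 1. A minimal counterexample.}
Suppose that the inequality fails, and let $N$ be the least number of atoms in a counterexample.
A single atom has $W(\mu)=b\|\mu\|$, so $N\ge2$. By \eqref{eq:scaling}, the infimum of $W$ over probability measures with $N$
atoms is less than $b(2^\theta-1)$.

Suppose that a gap $U_i$ of length $d$ splits such a measure into $\mu'$ and $\mu''$.
The pairs $s<s_i<t$ with $z<1$ have $t-s<d^{-\beta}$, so they contribute at most $d^{-\beta}$ to the integral in
\eqref{eq:W}. By the minimality of $N$,
\[
W(\mu)\ge W(\mu')+W(\mu'')-b^2d^{-\beta}\ge b(2^\theta-1)-b^2d^{-\beta}.
\]
Hence the diameters of the supports stay bounded along a minimizing sequence. After translations,
Lemma \ref{lem:cont} (with $n=1$) shows that the infimum is attained by a measure $\mu$ with at most $N$ atoms.
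Being a counterexample, $\mu$ has exactly $N$ atoms.

Since $\Phi\in C^1((0,\infty)^2)$, the proof of Lemma \ref{lem:identity} shows that $W$ is a $C^1$ function of the levels
and of the lengths $d_i:=x_{i+1}-x_i$. Thus at $\mu$ we have
\begin{equation}\label{eq:EL}
\frac{\partial W}{\partial s_i}=\frac{\partial W}{\partial d_i}=0,\qquad0<i<N.
\end{equation}
We will show that \eqref{eq:EL} implies $W\ge b(2^\theta-1)$, which is a contradiction.

\medskip\noindent\textbf{Step 2. Windows.}
Let $\Sigma$ be the graph of $g$, completed by vertical segments at the jumps.
A \emph{window} is a pair of points $(x,s),(y,t)\in\Sigma$, called its left and right ends, such that
\[
r:=y-x>0,\qquad m:=t-s=r^{-\beta}.
\]
For a window we also put $v:=m/r=r^{-\beta-1}$, so that $m=v^\theta$.

Where it is positive, $(t-s)(y-x)^\beta$ increases strictly when either point moves away from the other along $\Sigma$.
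Hence each point of $\Sigma$ of height less than $1$ is the left end of exactly one window, each point of positive height is the right end of
exactly one window, and the correspondence between the two ends is an increasing homeomorphism.
The windows therefore form an oriented curve. The functions $m$ and $v$ are continuous on this curve,
and tend to zero at both of its extremities.

The curve consists of finitely many arcs, of the types HH, HV, VH and VV. The two letters tell whether the left and the right end
move in a horizontal or a vertical segment. On HH and VV arcs, $m$ and $v$ are constant. On VH arcs they decrease.
On HV arcs $y$ is fixed, and they increase according to
\begin{equation}\label{eq:HV}
dm=\beta v\,dx,\qquad dv=(\beta+1)r^{-\beta-2}\,dx.
\end{equation}
For $x\in U_i$ with $i<N$, let $r(x)$ be the value of $r$ for the window with left end $(x,s_i)$.
Apart from an endpoint, the set of $y>x$ with $(x,y)\in E_1(g,\R)$ is $(x+r(x),\infty)$. Integrating in $y$ gives
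\begin{equation}\label{eq:W windows}
(\beta+1)W=\int_{\HH}v\,dx+\int_{\HV}v\,dx.
\end{equation}

\medskip\noindent\textbf{Step 3. Varying the levels.}
The contribution of $U_i\times U_l$, $i<l$, to $W$ is
\[
\int_{(s_l-s_i)^{-b}}^\infty\mathcal L^1(U_i\cap(U_l-\rho))\,\rho^{-\beta-2}\,d\rho.
\]
Its derivative with respect to $s_l-s_i$ is $\pi_{il}:=b\int r^{-1}\,dx\ge0$, where the integral is over the HH windows
from $U_i$ to $U_l$. By \eqref{eq:scaling}, multiplying the levels by $\tau$ and the lengths $d_i$ by $\tau^{-b}$
multiplies $W$ by $\tau$. Differentiating at $\tau=1$ and using $\partial W/\partial d_i=0$, we get
\[
W=\sum_{i<l}(s_l-s_i)\pi_{il}=b\int_{\HH}v\,dx.
\]
Now \eqref{eq:W windows} gives $\int_{\HV}v\,dx=W$. By \eqref{eq:HV}, the total increase of $m$ along the curve is $\beta W$,
and so its total variation is
\begin{equation}\label{eq:var m}
\Var(m)=2\beta W.
\end{equation}
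Since $W>0$, some $\pi_{il}$ is positive. The equations $\partial W/\partial s_i=0$ say that
$\sum_{l<i}\pi_{li}=\sum_{l>i}\pi_{il}$ for $0<i<N$. Hence a pair with $\pi_{il}>0$ can be continued in both directions,
and we find indices $0=i_0<\dots<i_L=N$ and HH windows $\omega_l$ from $U_{i_{l-1}}$ to $U_{i_l}$, $l=1,\dots,L$.
Writing $m_l:=m(\omega_l)$ and $v_l:=v(\omega_l)$, we have $\sum_lm_l=1$.

\medskip\noindent\textbf{Step 4. Varying the gaps.}
Let $a\in U_i$ with $0<i<N$. Let $\omega_-$ and $\omega_+$ be the windows having $(a,s_i)$ as their right and left end,
respectively, and let $A$ be the part of the curve between them. We compute $\partial W/\partial d_i$ by inserting
at $a$ an interval of length $\eps$.

The pairs lying on the same side of the new interval are unaffected. The pairs with one point in it contribute
$\eps(v(\omega_-)+v(\omega_+))/(\beta+1)+o(\eps)$. The pairs on opposite sides contribute
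\[
\iint_{x<a<y}(y-x+\eps)^{-\beta-2}\one_{\{g(y)-g(x)>(y-x+\eps)^{-\beta}\}}\,dy\,dx.
\]
This is a finite sum, over pairs of gaps, of integrals $\int_{R-\eps}^\infty\ell(\rho)(\rho+\eps)^{-\beta-2}\,d\rho$.
Here $R^{-\beta}$ is the difference of the two levels, and the continuous function $\ell(\rho)$ is the measure of the set of
$x<a$ in the first gap for which $x+\rho>a$ is in the second. So its derivative at $\eps=0$ is
\[
\int_{A\cap\HH}r^{-\beta-2}\,dx-\int_{-\infty}^a\max\{r(x),a-x\}^{-\beta-2}\,dx
=-\frac{v(\omega_-)}{\beta+1}-\int_{A\cap\HV}r^{-\beta-2}\,dx.
\]
For the equality, note that the maximum is $a-x$ to the left of the left end of $\omega_-$, and $r(x)$ to the right of it.
Adding up, we get
\[
0=(\beta+1)\frac{\partial W}{\partial d_i}=v(\omega_+)-(\beta+1)\int_{A\cap\HV}r^{-\beta-2}\,dx.
\]
By \eqref{eq:HV}, the total increase of $v$ on $A$ is thus $v(\omega_+)$. The total decrease is then $v(\omega_-)$, and
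\begin{equation}\label{eq:var v}
\Var(v,[\omega_-,\omega_+])=v(\omega_-)+v(\omega_+).
\end{equation}
If we keep $\omega_-$ fixed and move the left end of $\omega_+$ forward in $U_i$, then $v(\omega_+)$ does not decrease,
so both sides of \eqref{eq:var v} change by the same amount. Hence \eqref{eq:var v} holds for \emph{every} window
$\omega_+$ whose left end lies over $U_i$. In particular,
\begin{equation}\label{eq:chain}
\Var(v,[\omega_l,\omega_{l+1}])=v_l+v_{l+1},\qquad1\le l<L.
\end{equation}

\medskip\noindent\textbf{Step 5. The contradiction.}
Fix $l<L$ and put $S:=v_l+v_{l+1}$. Let $v^*$ be the maximum of $v$ on $[\omega_l,\omega_{l+1}]$, and let $P(u)$ be the
number of times that $v$ takes the value $u$ there. Let $P_0:=\one_{(v_l,S)}+\one_{(v_{l+1},S)}$.
Then $P\ge P_0$ on $(0,v^*)$ and $P=0\le P_0$ on $(v^*,\infty)$, while $\int P=S=\int P_0$ by \eqref{eq:chain}.
Since $u^{\theta-1}$ is decreasing and $u^\theta$ is concave, it follows that
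\begin{align*}
\Var(m,[\omega_l,\omega_{l+1}])&=\int_0^\infty P(u)\,\theta u^{\theta-1}\,du\ge\int_0^\infty P_0(u)\,\theta u^{\theta-1}\,du\\
&=2(v_l+v_{l+1})^\theta-m_l-m_{l+1}\ge(2^\theta-1)(m_l+m_{l+1}).
\end{align*}
The variation of $m$ before $\omega_1$ is at least $m_1$, and that after $\omega_L$ is at least $m_L$.
Since $2^\theta-1<1$, summing and using \eqref{eq:var m} gives
\[
2\beta W\ge2(2^\theta-1)\sum_{l=1}^Lm_l=2(2^\theta-1).
\]
This is the required contradiction.

\medskip\noindent\textbf{Step 6. Optimality.}
Let $\mu$ consist of $N$ unit atoms with spacing $d:=2^{\theta-1}$, so that $d^{-\beta}=2^\theta$.
Each pair of neighboring atoms contributes
\[
\int_0^{2^\theta}\min\{m,2-m\}\,d\cdot m^{b-1}\,dm=\beta(2-2^\theta)
\]
to the integral in \eqref{eq:W}. Thus $W(\mu)\le bN-b(N-1)(2-2^\theta)$. Divide by $N$ and let $N\to\infty$.
\end{proof}

In higher dimensions the average over directions smooths the kernel, and the affine profile can become optimal.

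\begin{proposition}\label{prop:high}
Let $n\ge3$ and $-1<b\le1$. Then $J(X)\le C_nM/q$ for every increasing step function $X$ on $(0,M)$.
\end{proposition}
\begin{proof}
On $(0,1)$, the function $-k'(z)$ is a positive multiple of $(1-z^2)^{(n-3)/2}$, and $k=0$ on $[1,\infty)$.
So $k$ is decreasing and convex on $[0,\infty)$. For $s<t$ put $m:=t-s$ and
\[
p_-:=m^{b-1}\int_s^t(X(u)-X(s))\,du,\qquad p_+:=m^{b-1}\int_s^t(X(t)-X(u))\,du.
\]
Then $p_\pm\ge0$ and $p_-+p_+=z$, and almost everywhere
\[
m\,\partial_tp_-=p_++bp_-,\qquad-m\,\partial_sp_+=p_-+bp_+.
\]
Let $H(p):=\int_0^pk(2u)\,du$, so that $0\le H\le C_n/2$. We have
\begin{align*}
m\big[\partial_tH(p_-)-\partial_sH(p_+)\big]
&=k(2p_-)(p_++bp_-)+k(2p_+)(p_-+bp_+)\\
&=qz\,\frac{k(2p_-)+k(2p_+)}2+\frac{1-b}2(p_+-p_-)\big(k(2p_-)-k(2p_+)\big)\\
&\ge qz\,k(z),
\end{align*}
by convexity for the first term and by monotonicity for the second.
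Both derivatives on the left are bounded in absolute value by $Cz/m$, which is integrable because $X$ is a step function and $b>-1$.
For a.e.\ $s$, the function $t\mapsto H(p_-)$ is Lipschitz and vanishes near $t=s$, whence
$\int_s^M\partial_tH(p_-)\,dt\le C_n/2$. In the same way, $-\int_0^t\partial_sH(p_+)\,ds\le C_n/2$ for a.e.\ $t$.
Dividing the above inequality by $m$ and integrating, we get $qJ(X)\le C_nM$.
\end{proof}

\begin{corollary}\label{cor:values}
For $\gamma<-1$ the bounds \eqref{eq:values} hold, with equality on the left if $n=1$.
If $n\ge3$, then $c_{n,\gamma}=C_n/|\gamma|$ for $\gamma\le-2$, and $K_{n,\gamma}=C_n/\gamma$ for $\gamma>0$.
\end{corollary}
\begin{proof}
If $\mu$ is Lebesgue measure on a bounded interval, then \eqref{eq:Sobolev}, \eqref{eq:average} and dominated convergence give
\begin{equation}\label{eq:uniform}
\lim_\lambda G_\lambda(\mu)=\frac{C_n}{|\gamma|}\|\mu\|.
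\end{equation}
So $c_{n,\gamma}\le C_n/|\gamma|\le K_{n,\gamma}$ by Lemma \ref{lem:cont}.
For $\gamma<-1$, Theorem \ref{thm:line} and scaling give $F_\lambda(g,\R)\ge2b(2^\theta-1)\|\mu\|$ for all $\lambda$
and all finitely supported $\mu\ge0$, with the best constant. Together with \eqref{eq:average}, this proves the first claim.
The second follows from Lemma \ref{lem:identity} and Proposition \ref{prop:high}, because $|b|(1-b/q)=1/|\gamma|$.
\end{proof}

Next we pass to arbitrary functions of one variable. Define the measures
\begin{align*}
\underline V_f&:=\tfrac{C_n}{|\gamma|}|D^af|+c_{n,\gamma}|D^cf|+j_{n,\gamma}|D^jf|,\\
\overline V_f&:=\tfrac{C_n}{|\gamma|}|D^af|+K_{n,\gamma}|D^cf|+j_{n,\gamma}|D^jf|.
\end{align*}
In the next proposition the coefficients are those of dimension $n$, although the function is defined on an interval.
The density argument in its proof is that of \cite[Section 3.4]{BSVY} and \cite{Pic}.

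\begin{proposition}\label{prop:1d}
Let $\gamma\notin[-1,0]$, let $I$ be an open interval, let $V\subset\R^n$ be an open neighborhood of $0$,
and let $\Var(g,I)<\infty$. Then
\[
\underline V_g(I)\le\liminf_\lambda G_\lambda(Dg;I,V)\le\limsup_\lambda G_\lambda(Dg;I,V)\le\overline V_g(I).
\]
\end{proposition}
\begin{proof}
For $0<\eps<1$, the triangle inequality and the bound $G_{\eps\lambda}(\mu-\mu')\le C\|\mu-\mu'\|$ give
\[
G_\lambda(\mu;I,V)\le(1-\eps)^{-1}G_{(1-\eps)\lambda}(\mu';I,V)+C\eps^{-1}\|\mu-\mu'\|.
\]
Hence all four quantities in the statement are continuous functions of $Dg$ in the total variation norm.
We may therefore assume that $Dg=\sum_{i=1}^Na_i\mu_i$, where $a_i\in\R$, the $\mu_i$ are probability measures with disjoint
compact supports in $I$, and each $\mu_i$ is a Dirac mass, or uniform on an interval, or singular without atoms.
Indeed, such sums are dense: restrict the singular parts to disjoint compact null sets by inner regularity,
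and approximate $g'$ by a step function supported away from these sets.

Now apply \eqref{eq:additive}. A Dirac mass has $G_\lambda=j_{n,\gamma}$ by Lemma \ref{lem:identity} and
\eqref{eq:scaling}. The other two types are covered by \eqref{eq:uniform} and Lemma \ref{lem:cont}.
\end{proof}

In the remaining range of exponents \eqref{eq:weak} is not available, and we argue differently.

\begin{proposition}\label{prop:middle}
Inequality \eqref{eq:main} holds for $n=1$ and $-1\le\gamma<0$.
\end{proposition}
\begin{proof}
Let $U\subset\Om$ be open, and put $\eps:=\lambda^{-1/\gamma}$, which tends to $0$. Substituting $y=x+\eps t$ gives
\[
F_\lambda(f,U)=\int_U\int_{\{t\colon x+\eps t\in U\}}\one_{\{|f(x+\eps t)-f(x)|>\eps|t|^{1+\gamma}\}}|t|^{\gamma-1}\,dt\,dx.
\]
A good representative of $f$ is differentiable a.e., so by Fatou's lemma
\begin{equation}\label{eq:ac}
\liminf_\lambda F_\lambda(f,U)\ge\int_U\int_{\{|t|^\gamma<|f'(x)|\}}|t|^{\gamma-1}\,dt\,dx=\frac2{|\gamma|}|D^af|(U).
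\end{equation}
This settles the case $\gamma>-1$.

Let $\gamma=-1$. If $f$ has a jump, then $F_\lambda(f,\Om)=\infty$ for small $\lambda$, since $(y-x)^{-2}$ is not integrable on
$(-\delta,0)\times(0,\delta)$. So let $f$ be continuous. Consider $[a,a']\subset U$ with, say, $f(a')-f(a)>2\eta>0$.
On $[a,a']$, let $u$ be $f-f(a)-\eta$ truncated at the values $0$ and $f(a')-f(a)-2\eta$.
Extend $u$ by zero to the left of $a$, and then by even reflection in $a'$.
The function $u$ has compact support, and it is constant near $a$, $a'$ and $2a'-a$. Hence
$F_\lambda(u,\R)\le2F_\lambda(f,(a,a'))+O(\lambda)$. Using \eqref{eq:AGMP} and letting $\eta\to0$, we get
\[
\liminf_\lambda F_\lambda(f,(a,a'))\ge2\log2\,|f(a')-f(a)|.
\]
Summing over non-overlapping intervals gives $\liminf_\lambda F_\lambda(f,U)\ge2\log2\,|Df|(U)$.
Finally, take two disjoint open sets carrying all but an arbitrarily small part of $|D^af|$ and of $|D^cf|$, respectively.
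Apply \eqref{eq:ac} in the first and the last estimate in the second, and add.
\end{proof}

The following lemma takes us to dimension $n$ without losing the effect of the average over directions.
For a cube with an edge parallel to the unit vector $e$, we write $D'f:=Df-(Df\cdot e)e$.

\begin{lemma}\label{lem:cube}
Let $\gamma\notin[-1,0]$, let $Q$ be such an open cube, let $\Var(f,Q)<\infty$, and let $0<\eps<1$. Then
\begin{align*}
\liminf_\lambda F_\lambda(f,Q)&\ge(1-\eps)\underline V_f(Q)-C\eps^{-1}|D'f|(Q),\\
\limsup_\lambda F_\lambda(f,Q)&\le(1-\eps)^{-1}\overline V_f(Q)+C\eps^{-1}|D'f|(Q).
\end{align*}
\end{lemma}
\begin{proof}
We may assume that $e=e_1$ and $Q=I\times Q'$. For $x=(x_1,\xi)\in Q$ and $y=x+h\in Q$, let $w:=(y_1,\xi)\in Q$. Put
\begin{align*}
T_\lambda&:=\lambda\nu_\gamma(\{(x,y)\in Q^2\colon|f(w)-f(x)|>\lambda|h|^{1+\gamma}\}),\\
S_\lambda&:=\lambda\nu_\gamma(\{(x,y)\in Q^2\colon|f(y)-f(w)|>\lambda|h|^{1+\gamma}\}).
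\end{align*}
By the triangle inequality,
\begin{equation}\label{eq:TS}
T_\lambda\le\frac{F_{(1-\eps)\lambda}(f,Q)}{1-\eps}+\frac{S_{\eps\lambda}}\eps,\qquad
F_\lambda(f,Q)\le\frac{T_{(1-\eps)\lambda}}{1-\eps}+\frac{S_{\eps\lambda}}\eps.
\end{equation}
In $S_\lambda$ we use the variables $(w,h)$, with Jacobian one, and write $h=\rho\sigma$.
Then $y=w+\rho\sigma'$, where $\sigma':=\sigma-\sigma_1e_1$. With $\widehat\sigma:=\sigma'/|\sigma'|$, we get
\[
S_\lambda\le\frac12\int_\Sph|\sigma'|\int_{\widehat\sigma^\perp}
F_{\lambda|\sigma'|^{-1-\gamma}}(f_{\widehat\sigma,\zeta},Q_{\widehat\sigma,\zeta})\,d\zeta\,d\sigma\le C|D'f|(Q)
\]
by \eqref{eq:weak} and \eqref{eq:slice D}, since $\widehat\sigma\perp e_1$. (If $n=1$, then $S_\lambda=0$.) On the other hand,
\[
T_\lambda=\int_{Q'}G_\lambda\big(Df_{e_1,\xi};I,\R\times(Q'-\xi)\big)\,d\xi,
\]
and the integrand is at most $C|Df_{e_1,\xi}|(I)$. Thus Fatou's lemma applies in both directions, and
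Proposition \ref{prop:1d} and \eqref{eq:slice D} give
\[
\underline V_f(Q)-C|D'f|(Q)\le\liminf_\lambda T_\lambda\le\limsup_\lambda T_\lambda\le\overline V_f(Q).
\]
It remains to insert these estimates in \eqref{eq:TS}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:upper}]
The values of the constants were found in Corollary \ref{cor:values}. Sharpness and the strict inequalities are shown in
Examples \ref{ex:sharp} and \ref{ex:strict} below. Here we prove \eqref{eq:main} and \eqref{eq:upper}.

For $-1\le\gamma<0$, all the coefficients are proportional to $C_n$. So \eqref{eq:main} follows from
Proposition \ref{prop:middle} by \eqref{eq:slice nu}, Fatou's lemma and \eqref{eq:slice D}.

Let $\gamma\notin[-1,0]$ and $\eta>0$. There are finitely many disjoint compact subsets of $\Om$, together carrying all but less than
$\eta$ of $|Df|$, on each of which $dDf/d|Df|$ is within $\eta$ of a fixed unit vector. Cover each of these sets by the cubes
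of a fine grid that has an axis parallel to this vector, and whose faces are $|Df|$-null.
We obtain finitely many disjoint open cubes $Q_i\Subset\Om$ with
\[
|Df|\Big(\Om\setminus\bigcup_iQ_i\Big)<\eta,\qquad\sum_i|D'f|(Q_i)\le\eta':=\eta(1+|Df|(\Om)).
\]
Since $F_\lambda(f,\Om)\ge\sum_iF_\lambda(f,Q_i)$, Lemma \ref{lem:cube} gives
\[
\liminf_\lambda F_\lambda(f,\Om)\ge(1-\eps)\underline V_f(\Om)-C\eps^{-1}\eta'.
\]
We get \eqref{eq:main} by letting first $\eta\to0$ and then $\eps\to0$.

Now let $\gamma>0$ and let $\Om$ be convex. Choose closed cubes $Q_i^-\subset Q_i$ such that
$B:=\Om\setminus\bigcup_iQ_i^-$ satisfies $|Df|(B)<\eta$. There is $\delta>0$ such that each pair
$(x,y)\in\Om^2\setminus\bigcup_iQ_i^2$ either is joined by a segment in $B$, or has $|x-y|\ge\delta$.
The pairs of the first kind contribute at most $C|Df|(B)$ to $F_\lambda(f,\Om)$, by \eqref{eq:slice nu} and by \eqref{eq:weak} applied
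in each component of each slice of $B$. The contribution of the second kind tends to zero by dominated convergence in
\eqref{eq:slice nu}. Indeed, on almost every slice it is at most $C|Df_{\sigma,\xi}|(\Om_{\sigma,\xi})$, and it vanishes for large
$\lambda$ because $f_{\sigma,\xi}$ is bounded on the interval $\Om_{\sigma,\xi}$. By Lemma \ref{lem:cube},
\[
\limsup_\lambda F_\lambda(f,\Om)\le(1-\eps)^{-1}\overline V_f(\Om)+C\eps^{-1}\eta',
\]
and \eqref{eq:upper} follows.
\end{proof}

In \cite{Lah}, sharpness is shown by an explicit Cantor construction. We use Baire's theorem instead, which shows
that for $\gamma\notin(-1,0]$ a generic increasing function is extremal.

\begin{example}\label{ex:sharp}
The coefficient of $|D^af|$ is sharp in both theorems by \eqref{eq:Sobolev}.
Let $\mathcal P$ be the compact metrizable space of probability measures on $[0,1]$, with the weak topology.
For $\mu\in\mathcal P$, consider $f(x):=g(x_1)$ on $\Om:=I\times(0,1)^{n-1}$, where $I:=(-1,2)$.
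Then $|Df|(\Om)=1$, and $Df=D^cf$ if $\mu$ is singular and has no atoms. The latter holds for a residual set of $\mu$,
because for each $l\in\N$ each of the following conditions defines a dense open set: all atoms of $\mu$ are smaller than $1/l$;
and $\mu(U)>1-1/l$ for some open $U$ with $\mathcal L^1(U)<1/l$.

\medskip\noindent\textbf{Case 1:} $\gamma\notin[-1,0]$.
By \eqref{eq:additive} and dominated convergence over the cross-section, $F_\lambda(f,\Om)=G_\lambda(\mu)+o(1)$.
A Dirac mass shows that the coefficient of $|D^jf|$ is sharp. For $a\in\{c_{n,\gamma},K_{n,\gamma}\}$ and $l\in\N$, the set
\[
\{\mu\in\mathcal P\colon|G_\lambda(\mu)-a|<1/l\text{ for some }\lambda\text{ with }\lambda^\gamma>l\}
\]
is open by Lemma \ref{lem:cont}. To see that it is dense, take a finitely supported probability measure $\mu^*$ with
$|G_1(\mu^*)-a|<1/l$, and let $\mu=\sum_im_i\delta_{x_i}\in\mathcal P$ be a finite sum with $x_i\in(0,1)$.
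Replace the $i$th atom by a copy of $m_i\mu^*$, dilated by the factor $(m_i/\lambda)^{1/(1+\gamma)}$ and translated by $x_i$.
These factors tend to zero, so the resulting measures $\mu_\lambda$ converge to $\mu$. By \eqref{eq:scaling} and
\eqref{eq:additive}, $G_\lambda(\mu_\lambda)\to G_1(\mu^*)$. This proves density.
By Baire's theorem and Lemma \ref{lem:cont}, for a residual set of $\mu$ we have $Df=D^cf$ and
\[
\liminf_\lambda F_\lambda(f,\Om)=c_{n,\gamma},\qquad\limsup_\lambda F_\lambda(f,\Om)=K_{n,\gamma}.
\]

\medskip\noindent\textbf{Case 2:} $\gamma=-1$.
As in \eqref{eq:average}, we have $F_\lambda(f,\Om)\le\frac12C_nF_\lambda(g,I)$. By Baire's theorem it suffices to show that
for each $l$ the set
\[
\{\mu\in\mathcal P\colon F_\lambda(g,I)<2\log2+1/l\text{ for some }\lambda<1/l\}
\]
has dense interior. Let $\mu$ have a continuous positive density on $[0,1]$, and define $x_i\in[0,1]$ by $\mu([0,x_i])=i/N$.
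Then $\mu_N:=N^{-1}\sum_{i=1}^N\delta_{x_i}\to\mu$. Put $\lambda:=1/(N-1)$. The set
$Z:=\{-1\le x\le y\le2\colon\mu_N([x,y])\ge\lambda\}$ consists of the intervals that contain at least two atoms.
It is compact and avoids the diagonal, and
\[
\nu_{-1}(Z)\le\log\frac{1+x_2}{x_2}+\sum_{i=1}^{N-1}\log\frac{x_{i+1}-x_{i-1}}{x_{i+1}-x_i}=N\log2+o(N).
\]
The map $(\mu,x,y)\mapsto\mu([x,y])$ is upper semicontinuous. So for all measures close enough to $\mu_N$, the set
$E_\lambda(g,I)\cap\{x<y\}$ lies in any prescribed neighborhood of $Z$. Thus $\mu_N$ is an interior point for large $N$.

\medskip\noindent\textbf{Case 3:} $-1<\gamma<0$.
Suppose that the $r$-neighborhood of the support of $\mu$ has measure $O(r^\tau)$ as $r\to0$, for some $\tau>|\gamma|$.
This holds for a Dirac mass, and for the natural measure on a self-similar Cantor set of dimension less than $1+\gamma$.
Then $F_\lambda(f,\Om)$ is at most a constant times $\lambda\int_{|h|<\operatorname{diam}\Om}|h|^{\tau+\gamma-n}\,dh$,
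which tends to zero.
\end{example}

Our last example shows that in low dimensions, small oscillations do better than the affine profile.

\begin{example}\label{ex:strict}
Let $\gamma\notin[-1,0]$, and let $\Lambda$ be the supremum of $J(X)/M$ over increasing step functions.
By Lemma \ref{lem:identity}, the strict inequalities in Theorems \ref{thm:main} and \ref{thm:upper} amount to $\Lambda>C_n/q$.
Since $k$ is lower semicontinuous, Fatou's lemma gives $J(X)\le\Lambda M$ also for
$X(s):=s+\eps\sin(2\kappa s)/(2\kappa)$, where $\kappa>0$ and $\eps>0$ is small. For this function,
\[
z=u\big(1+\eps\cos(\kappa(s+t))B(u)\big),\qquad\text{where }u:=(t-s)^q,\quad B(u):=\frac{\sin(\kappa u^\theta)}{\kappa u^\theta}.
\]
Letting $M\to\infty$, we get
\[
\Lambda\ge\frac1{2\pi}\int_0^{2\pi}\Psi(\eps\cos\phi)\,d\phi,\qquad
\Psi(\eps):=\theta\int_\Sph\int_0^{u_\sigma(\eps)}(1+\eps B(u))\,du\,d\sigma,
\]
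where $u_\sigma(\eps)$ is the solution of $u(1+\eps B(u))=|\sigma_1|$. The functions $B$ and $uB'$ are bounded, and $u^2B''$ is bounded on
bounded sets. Hence for small $|\eps|$ this solution is unique and $\Psi$ is of class $C^2$. Implicit differentiation gives
\[
\Psi(0)=\frac{C_n}q,\qquad\Psi''(0)=\theta\int_\Sph\sigma_1^2\,(B^2)'(|\sigma_1|)\,d\sigma.
\]
So it is enough to find $\kappa$ for which $\Psi''(0)>0$.

If $n=1$, any $\kappa$ slightly larger than $\pi$ will do.

If $n=3$ and $-2<\gamma<-1$, then $\theta<1/2$, and $|\sigma_1|$ is uniformly distributed.
As $\kappa\to\infty$ along odd multiples of $\pi/2$,
\[
\kappa^2\int_0^1\tau^2(B^2)'(\tau)\,d\tau=\sin^2\kappa-2\int_0^1\tau^{1-2\theta}\sin^2(\kappa\tau^\theta)\,d\tau
\to1-\frac1{2-2\theta}>0.
\]

If $n=2$, and $\gamma<-1$ or $\gamma>3$, then $\theta<4/3$. We have to integrate
\[
\tau^2(B^2)'(\tau)=\theta\kappa^{-1}\tau^{1-\theta}\sin(2\kappa\tau^\theta)-2\theta\kappa^{-2}\tau^{1-2\theta}\sin^2(\kappa\tau^\theta)
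\]
against $(1-\tau^2)^{-1/2}\,d\tau$ on $(0,1)$. The second term contributes $o(\kappa^{-3/2})$, as we see from
$\sin^2x\le x^\alpha$ with $\alpha\in(0,1/2)$ chosen so that $(2-\alpha)\theta<2$. The first term contributes
\[
\kappa^{-1}\int_0^1t^{2q-2}(1-t^{2q})^{-1/2}\sin(2\kappa t)\,dt
=\frac{\sqrt{\pi\theta}}2\,\kappa^{-3/2}\sin(2\kappa-\pi/4)+o(\kappa^{-3/2}),
\]
by the standard endpoint asymptotics of Fourier integrals. The main term comes from $t=1$, while $t=0$ gives
$O(\kappa^{-2q})$ with $2q>3/2$. Thus $\Psi''(0)>0$ for suitable large $\kappa$.
\end{example}

\begin{remark}
For $\gamma\notin[-1,0]$, the liminf in \eqref{eq:main} is infinite when $\Var(f,\Om)=\infty$, by \cite{GP} and \cite{Pic2}.

Although the coefficients in both theorems are always sharp, we have no closed formula for $c_{n,\gamma}$ when $n=2$ and
$\gamma<-1$, or when $n\ge3$ and $-2<\gamma<-1$. In these cases \eqref{eq:values} determines it up to the factor
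$(2^\theta-1)/\theta\in(\log2,1)$. Nor do we have a closed formula for $K_{1,\gamma}$ and $K_{2,\gamma}$ when $\gamma>0$.
In particular, we do not know whether $K_{2,\gamma}=C_2/\gamma$ for $0<\gamma\le3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara,
\textit{Functions of bounded variation and free discontinuity problems},
Oxford University Press, 2000.

\bibitem{AGMP} C. Antonucci, M. Gobbino, M. Migliorini, and N. Picenni,
\textit{Optimal constants for a nonlocal approximation of Sobolev norms and total variation},
Anal. PDE 13 (2020), 595--625.

\bibitem{BSVY} H. Brezis, A. Seeger, J. Van Schaftingen, and P.-L. Yung,
\textit{Families of functionals representing Sobolev norms},
Anal. PDE 17 (2024), 943--979.

\bibitem{BSVY2} H. Brezis, A. Seeger, J. Van Schaftingen, and P.-L. Yung,
\textit{Sobolev spaces revisited},
Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 33 (2022), 413--437.

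\bibitem{DYYZ} F. Dai, D. Yang, W. Yuan, and Y. Zhao,
\textit{Sharp truncated difference estimates for nonlocal nonconvex functionals defined by superlevel sets},
arXiv:2610.04259.

\bibitem{GP} M. Gobbino and N. Picenni,
\textit{Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms},
arXiv:2311.05560.

\bibitem{Lah} P. Lahti,
\textit{A sharp lower bound for a class of non-local approximations of the total variation},
arXiv:2310.03550.

\bibitem{LYYYZ} X. Lin, D. Yang, S. Yang, W. Yuan, and Y. Zhang,
\textit{Gamma-convergence of weak-type nonlocal functionals},
arXiv:2610.07001.

\bibitem{Mel} A. D. Melas,
\textit{The best constant for the centered Hardy--Littlewood maximal inequality},
Ann. of Math. (2) 157 (2003), 647--688.

\bibitem{Ngu} H.-M. Nguyen,
\textit{Characterizations of the Sobolev norms and the total variation via nonlocal functionals, and related problems},
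C. R. Math. 363 (2025), 1429--1455.

\bibitem{Pic} N. Picenni,
\textit{New estimates for a class of non-local approximations of the total variation},
J. Funct. Anal. 287 (2024), 110419.

\bibitem{Pic2} N. Picenni,
\textit{Lower bounds and Poincar\'e inequality for the Brezis--Seeger--Van Schaftingen--Yung functionals},
arXiv:2610.05929.

\end{thebibliography}
\end{document}
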